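\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\jj}{{\mathbf j}}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}
\title{Barker sequences of every large length over the quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\section*{Abstract}
A sequence whose terms have modulus one is a Barker sequence if its aperiodic autocorrelation has modulus at most one at every nonzero shift.
Only finitely many lengths are known to admit real or complex Barker sequences, and the classical infinite families have autocorrelations as large as a constant times the square root of the length.
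We prove that Barker sequences of unit quaternions exist for every sufficiently large length.
The same method gives two results on complex sequences with terms of modulus one, valid for every length $n$.
There is such a sequence whose autocorrelation at all nonzero shifts up to $(1-\epsilon)n$ is bounded in terms of $\epsilon$ alone.
There is also a pair of such sequences whose autocorrelations sum to $O(1)$ at every nonzero shift, that is, a Golay pair up to bounded error.

\section{Introduction}

\subsection{History and Main Result}

The {\it aperiodic autocorrelation} of a sequence $q=(q_0,\ldots,q_{n-1})$ at shift $u$ is
\[
C_q(u)=\sum_{t=0}^{n-1-u} q_{t+u}\,\conj{q_t} \qquad (0\leq u<n),
\]
and its {\it peak sidelobe level} is the largest value of $|C_q(u)|$ for $0<u<n$.
We call $q$ {\it unimodular} if $|q_t|=1$ for all $t$.
A unimodular sequence of length $n>1$ has $|C_q(n-1)|=1$, so its peak sidelobe level is at least $1$.
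It is a {\it Barker sequence} if equality holds.

Real Barker sequences were introduced for synchronization \cite{Barker}.
Turyn and Storer \cite{Turyn-Storer} showed that none has odd length greater than $13$, and a recent preprint \cite{OpenAI} excludes all even lengths greater than $4$.
Golomb and Scholtz \cite{Golomb-Scholtz} proposed allowing complex terms.
Computer searches have since found complex Barker sequences for all $n\leq 70$ and for $n=72$, $76$, $77$ \cite{Borwein-Ferguson, Nunn-Coxson}, and Ein-Dor, Kanter, and Kinzel \cite{EKK} argued heuristically that they should exist for every length.
The asymptotic results fall far short of this.
The peak sidelobe levels of the Frank and Chu sequences have order $\sqrt n$ \cite{Turyn, Mow-Li}, and a bound of this order was recently obtained for real sequences as well \cite{PSL}.
We have found no smaller order of growth in the literature; see \cite{Schmidt} for a survey.

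The definitions above make equally good sense over the quaternions, the third and last finite-dimensional associative real division algebra.\footnote{One could instead sum $\conj{q_t}\,q_{t+u}$. Conjugating every term of $q$ passes between the two conventions and preserves the peak sidelobe level.}
Sequences of unit quaternions have been studied for their periodic autocorrelation, and several infinite families are known for which it vanishes at every nonzero shift \cite{Kuznetsov, Barrera-Hall, BKG, Blake}.
For the aperiodic autocorrelation we know of no earlier bound better than those inherited from the complex numbers.
We settle the existence problem over the quaternions for all but finitely many lengths.

\begin{theorem}\label{main}
For every sufficiently large $n$, there is a Barker sequence of length $n$ whose terms are unit quaternions.
\end{theorem}

We do not decide whether long complex Barker sequences exist.
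What our method does give over $\C$ is stated in Section \ref{subsidiary}, along with a sharper form of Theorem \ref{main}.

\subsection{Chirps and Palindromes}\label{outline}

Write a quaternion sequence as $q=a+b\jj$, where $a$ and $b$ are complex sequences.
Then $q$ is unimodular if and only if $|a_t|^2+|b_t|^2=1$ for all $t$.
If $a$ and $b$ are palindromes, then $C_q=C_a+C_b$.
This use of symmetry goes back to Williamson \cite{Williamson}, and is familiar in the periodic theory \cite{Barrera-Dietrich, BKG}.

A {\it chirp} is a function $A(t)\exp(2\pi i\Phi(t))$ whose {\it amplitude} $A$ and {\it frequency} $\Phi'$ vary slowly.
By the principle of stationary phase, its power spectrum is governed by the energy it spends near each frequency.
Thus one can approximate a prescribed spectrum by choosing how quickly the frequency moves.
This is Fowle's method of radar signal design \cite{Fowle}, and chirps also underlie the ultraflat polynomials of Kahane \cite{Kahane} and Bombieri-Bourgain \cite{Bombieri-Bourgain}.

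The large sidelobes of a Chu sequence come from its abrupt beginning and end.
We therefore let $a$ be a chirp that fades in and out smoothly, and we supply the missing modulus with a short pure tone at each end of $b$.
The abrupt ends now belong to $b$, so they are never correlated with $a$, and the correlation of one tone with the other has modulus at most $1$.
To keep the two ends of $a$ from correlating, we make $a$ avoid a narrow band of frequencies, which we fill with a weak chirp in the middle of $b$.
Large errors then remain only at very small shifts, and one perturbation of the phases cancels them.
A palindrome of even length has a spectral zero at frequency $1/2$, so for even $n$ we also break the symmetry of the weak chirp in a controlled way.

\subsection{Subsidiary Results}\label{subsidiary}

Our sequences do better than the Barker condition requires at almost all shifts.

\begin{theorem}\label{sharp}
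Let $\epsilon>0$.
For every sufficiently large $n$, there is a sequence $q$ of $n$ unit quaternions such that
\begin{enumerate}[(i)]
\item $|C_q(u)|\leq 1$ for $0<u<n$, and
\item $|C_q(u)|\leq\epsilon$ for $0<u\leq n-3n^{1/100}$.
\end{enumerate}
\end{theorem}

This contains Theorem \ref{main}.
It also shows that $\sum_{u>0}|C_q(u)|^2$ can be made $o(n)$, whereas parity forces this sum to be at least $(n-1)/2$ for real unimodular sequences.
We have made no attempt to optimize the exponent $1/100$ or the threshold for $n$.

Over the complex numbers we can bound the autocorrelation outside an arbitrarily small proportion of the shifts.

\begin{theorem}\label{zone}
For each $\epsilon>0$ there is a constant $K_\epsilon$ such that, for every $n$, some complex unimodular sequence $f$ of length $n$ has $|C_f(u)|\leq K_\epsilon$ for $0<u\leq(1-\epsilon)n$.
\end{theorem}

Two unimodular sequences $f$ and $g$ of length $n$ form a {\it Golay pair} if $C_f(u)+C_g(u)=0$ for $0<u<n$ \cite{Golay}.
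The standard constructions of complex Golay pairs multiply together a few short pairs, and reach only a sparse set of lengths \cite{Frank, CHK}.
Arbitrary lengths have been reached by using more than two sequences \cite{Du-Jiang}.
We show that two sequences suffice for every length if a bounded error is allowed.

\begin{theorem}\label{pair}
There is an absolute constant $K$ such that, for every $n$, there are complex unimodular sequences $f$ and $g$ of length $n$ with $|C_f(u)+C_g(u)|\leq K$ for $0<u<n$.
\end{theorem}

\subsection{Organization of this Paper}

Section \ref{notation} fixes notation, and Section \ref{reduction} expresses a quaternion autocorrelation through complex ones.
Section \ref{estimates} estimates the autocorrelation of a chirp, first at small shifts and then at large ones.
Theorem \ref{sharp} is proved in Section \ref{quaternion}, and Theorems \ref{zone} and \ref{pair} in Section \ref{complex}.
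Four elementary lemmas on sums and cutoff functions are deferred to the Appendix.

\section{Notation and Conventions}\label{notation}

We write $e(x)=\exp(2\pi i x)$.
The length $n$ is large, and
\[
m=\lfloor n^{1/100}\rfloor.
\]
To exploit symmetry, we index sequences by
\[
I=\Big\{-\frac{n-1}{2},\ldots,\frac{n-1}{2}\Big\}\subset\Lambda=\Z+\frac{n-1}{2},
\]
and extend them by zero to $\Lambda$.
Thus $C_f(u)=\sum_{t\in\Lambda}f(t+u)\conj{f(t)}$, and palindromes are even functions.
Shifts $u$ are always positive integers.
If a complex sequence $f$ is even or odd, then the substitution $t\mapsto -t-u$ shows that $C_f(u)$ is real.
For real $t$ with $|t|<n/2$ we put
\[
d(t)=n/2-|t|.
\]

Fix an even smooth function $w\colon\R\to[0,1]$ that equals $1$ on $[0,1]$, is nonincreasing on $[1,2]$, and vanishes on $[2,\infty)$, and such that $w^*=\sqrt{1-w^2}$ is also smooth.
(The cosine of a suitable smooth function will do.)

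Each construction involves a parameter $0<\gamma\leq 1/100$ and some smooth functions chosen in terms of $\gamma$ but not of $n$.
The constants implied by $O$, $\ll$, and $\asymp$ may depend on these choices and on the order of any derivative being estimated, unless we call them absolute.
The notation $o(1)$ refers to $n\to\infty$ with $\gamma$ fixed, and is uniform in $u$.

Given an open interval of length at most $n$, let $D(t)$ be the distance from $t$ to its complement.
A {\it dyadic partition} of the interval is a family of $O(\log n)$ smooth functions that sum to $1$ where $D(t)\geq m$.
Each has a scale $L\in[m,n]$, is supported in an interval of length $O(L)$ on which $D(t)\asymp L$, and has $j$th derivative $O(L^{-j})$ for all $j\geq0$.

Finally, an {\it $\omega$-sweep} is an odd smooth function $\alpha\colon(-\frac12,\frac12)\to(-\omega,\omega)$ with $\alpha'>0$ such that
\[
\alpha(s)=\omega+\frac{1}{\log(\frac12-s)}
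\]
for all $s$ sufficiently close to $\frac12$.
Differentiation shows that, where $d(t)\geq1$, the function $\nu(t)=\alpha(t/n)$ satisfies
\begin{equation}\label{frequency}
\nu'(t)\gg\frac{1}{d(t)\log^2 n}
\qquad\text{and}\qquad
\nu^{(j)}(t)\ll d(t)^{-j}\quad(j\geq1).
\end{equation}

\section{Quaternion Autocorrelation via Complex Components}\label{reduction}

The next identity isolates the effect of any failure of symmetry in $b$.

\begin{lemma}\label{split}
Let $a$ and $b$ be complex sequences on $I$ with $a$ even, and let $q=a+b\jj$.
Then
\[
C_q(u)=C_a(u)+C_b(u)+Z(u)\,\jj,
\]
where
\[
Z(u)=\sum_{t\in\Lambda}\big(b(t+u)-b(-t-u)\big)\,a(t).
\]
\end{lemma}
\begin{proof}
Since $\jj z=\conj{z}\jj$ for $z\in\C$, we have $\conj{q}=\conj{a}-b\jj$, and $q(t+u)\conj{q(t)}$ equals
\[
a(t+u)\conj{a(t)}+b(t+u)\conj{b(t)}+\big(b(t+u)a(t)-a(t+u)b(t)\big)\jj.
\]
Sum over $t$.
Because $a$ is even, the substitution $t\mapsto -t-u$ turns $\sum_t a(t+u)b(t)$ into $\sum_t a(t)b(-t-u)$.
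\end{proof}

\section{Two Propositions on Autocorrelations of Chirps}\label{estimates}

We begin with small shifts, where we also need to know how the autocorrelation responds to a change of phase.
For a sequence $f$ and a real function $p$ on $[-\frac12,\frac12]$, write
\[
f[p](t)=f(t)\,e\Big(\int_0^{t/n}p(s)\,ds\Big).
\]
We call $p$ a {\it perturbation} if it is smooth and
\begin{equation}\label{perturbation}
p^{(j)}\ll m^{3+j}\qquad(j\geq0).
\end{equation}

\begin{proposition}\label{small}
Let $r$ be a fixed smooth real function on $[-\frac12,\frac12]$.
Let $\alpha$ be a fixed smooth, bounded, increasing function on $(-\frac12,\frac12)$ with $\alpha'(s)\ll(\frac12-|s|)^{-1}$.
Suppose that $f$ is a sequence on $I$ with $|f|\leq1$ and
\[
f(t)=r(t/n)\,e\Big(n\int_0^{t/n}\alpha\Big)\qquad\text{whenever $d(t)\geq4m$.}
\]
Then for $u\leq m^2$ and any perturbation $p$, we have
\begin{align}
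C_f(u)&=n\int_{-1/2}^{1/2}r(s)^2e(u\alpha(s))\,ds+O(m+u^2\log n),\label{leading}\\
C_{f[p]}(u)&=C_f(u)+2\pi i u\int_{-1/2}^{1/2}p(s)r(s)^2e(u\alpha(s))\,ds+o(1).\label{variation}
\end{align}
\end{proposition}
\begin{proof}
There are $O(m+u)$ points $t\in I$ with $d(t)<4m+2u$.
For any other $t\in I$, we have $d\geq\max(4m,d(t)/2)$ throughout $[t,t+u]$, and so
\[
f(t+u)\conj{f(t)}=r(t/n)^2e(u\alpha(t/n))+O(u^2/d(t)).
\]
Let $g$ be a function with $|g|,|g'|\leq B$.
The total variation of $g r^2 e(u\alpha)$ is $O(Bu)$, so comparing a Riemann sum with its integral gives
\begin{equation}\label{weighted}
\sum_{t\in I}g(t/n)f(t+u)\conj{f(t)}=n\int_{-1/2}^{1/2} g r^2e(u\alpha)+O\big(B(m+u^2\log n)\big).
\end{equation}
The case $g=1$ is \eqref{leading}.

Next, for $t,t+u\in I$, we have
\[
e\Big(\int_{t/n}^{(t+u)/n}p\Big)=1+\frac{2\pi i u}{n}\,p(t/n)+O\Big(\frac{u^2m^6}{n^2}\Big).
\]
Multiply by $f(t+u)\conj{f(t)}$, sum over $t$, and use \eqref{weighted} with $g=p$ and $B\ll m^4$.
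This proves \eqref{variation} with error $O(m^{10}n^{-1}\log n)$.
\end{proof}

At large shifts a chirp with smooth ends has negligible autocorrelation.

\begin{proposition}\label{large}
Fix $k\geq2$ and $0<\kappa<1$.
Let $J$ be a closed interval on which $d(t)\geq m$, and let $f=A\,e(\Phi)$, where $A$ is smooth on $\R$ and supported in $J$, and $\Phi$ is smooth and real on $J$.
Suppose that $A^{(j)}\ll d^{-j}$ for $0\leq j\leq k$, and that $\nu=\Phi'$ satisfies \eqref{frequency} on $J$ for $j\leq k+1$.
If $u\geq m$ and
\begin{equation}\label{nowrap}
\nu(t+u)-\nu(t)\leq1-\kappa\qquad\text{whenever $t,t+u\in J$,}
\end{equation}
then
\[
C_f(u)\ll(\log n)^{4k+1}\big(m^{1-k}+n u^{-k}\big).
\]
\end{proposition}
\begin{proof}
We have $C_f(u)=\sum_t A(t+u)\conj{A(t)}\,e(\Psi(t))$ with $\Psi(t)=\Phi(t+u)-\Phi(t)$.
Let $D(t)$ be the distance from $t$ to the complement of $(-n/2,\,n/2-u)$.
If $t,t+u\in J$, then $D(t)\geq m$, and $d\geq D(t)$ throughout $[t,t+u]$.

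Insert a dyadic partition of this interval.
Consider a piece of scale $L$, and put $\mu=\min(u,L)/L$.
On this piece the amplitude has $j$th derivative $O(L^{-j})$ for $j\leq k$.
The mean value theorem (if $u\leq L$) or the triangle inequality (if $u>L$) gives
\[
\Psi^{(j+1)}(t)=\nu^{(j)}(t+u)-\nu^{(j)}(t)\ll\mu L^{-j}\qquad(1\leq j\leq k).
\]
At one end of $[t,t+u]$ there is a subinterval of length $\min(u,L)$ on which $d\ll L$.
Since $\nu'$ is positive throughout $J$, it follows that
\[
\Psi'(t)=\int_t^{t+u}\nu'\gg\frac{\mu}{\log^2n}.
\]
Also $\Psi'\leq1-\kappa$ by \eqref{nowrap}.
Lemma \ref{nonstationary} in the Appendix, with $Y\asymp\log^2n$, bounds the contribution of the piece by $O((\log n)^{4k}L\min(u,L)^{-k})$.
Now use $m\leq L\leq n$ and sum over the pieces.
\end{proof}

\begin{corollary}\label{negligible}
Suppose that $f$ satisfies the derivative bounds of Proposition \ref{large} to all orders, and that \eqref{nowrap} holds for $u$.
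\begin{enumerate}[(i)]
\item\label{before} If $u\geq m$, then $C_f(u)=o(1)$.
\item\label{after} If $u\geq m^2$ and $p$ is a perturbation, then $C_{f[p]}(u)=o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For \eqref{before}, take $k=101$.
For \eqref{after}, note that the frequency of $f[p]$ is $\nu(t)+p(t/n)/n$.
By \eqref{perturbation}, the $j$th derivative of the added term is $O(m^{64}n^{-1-j})=O(n^{-1/3-j})$ for $0\leq j\leq61$.
So for large $n$ the hypotheses of Proposition \ref{large} hold for $f[p]$ with $k=60$ and with $\kappa/2$ in place of $\kappa$.
\end{proof}

\section{Quaternion Barker Sequences}\label{quaternion}

In this section we prove Theorem \ref{sharp}.
We construct a sequence for each small $\gamma$, and choose $\gamma$ in terms of $\epsilon$ at the end.

\subsection{Construction of the Sequence}

\begin{step}
We divide the spectrum between two chirps.
Put $\omega=\frac12-\gamma$.
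Choose an even smooth function $\rho\colon\R/\Z\to[0,1]$, with $\sqrt{1-\rho}$ also smooth, such that
\[
\rho=1\ \text{on $[0,\omega-\gamma]$},\qquad 0<\rho<1\ \text{on $(\omega-\gamma,\omega)$},\qquad\rho=0\ \text{on $[\omega,\tfrac12]$},
\]
and
\begin{equation}\label{germ}
\rho(\omega-y)=y^{-2}\exp(-1/y)\qquad\text{for all sufficiently small $y>0$.}
\end{equation}

Lemma \ref{cutoff} in the Appendix provides an even smooth $\eta\colon\R\to[0,1]$, equal to $1$ near $0$ and supported in $[-\gamma/2,\gamma/2]$, with
\begin{equation}\label{eta}
u\int_\R\eta(x)e(ux)\,dx\ll\gamma
\end{equation}
for all $u$, where the implied constant is absolute.
Choose an odd smooth function $\beta$ on $[-\frac12,\frac12]$ such that
\[
0<\beta'\leq20\gamma,\qquad\beta(\tfrac14)=2\gamma,\qquad\eta(\beta(s))=1\ \text{for $|s|\leq\tfrac18$.}
\]
This is possible because $\beta$ may be as small as we like on $[0,\frac18]$, and then needs an average slope of less than $16\gamma$ on $[\frac18,\frac14]$.
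Note that $|\beta|\leq7\gamma<\frac1{12}$.

Define smooth even functions
\[
r(s)=\sqrt{\big(1-\rho(\tfrac12+\beta(s))\big)\beta'(s)},\qquad R(s)=\sqrt{1-r(s)^2}.
\]
Then $0\leq r\leq\sqrt{20\gamma}<1$, and $r(s)=0$ for $|s|\geq\frac14$.
A change of variables gives $\int_0^{1/2}r^2=\int_0^{1/2}(1-\rho)$, and hence $\int_0^{1/2}R^2=\int_0^\omega\rho$.
So the equation
\[
\int_0^{\alpha(s)}\rho=\int_0^sR^2
\]
defines an odd smooth bijection $\alpha\colon(-\frac12,\frac12)\to(-\omega,\omega)$ with $\alpha'>0$.
For $s$ near $\frac12$, \eqref{germ} gives $\exp(-1/(\omega-\alpha(s)))=\frac12-s$.
Thus $\alpha$ is an $\omega$-sweep.
By construction,
\begin{equation}\label{transport}
\begin{aligned}
R(s)^2\,ds&=\rho(\xi)\,d\xi&&\text{when $\xi=\alpha(s)$,}\\
r(s)^2\,ds&=(1-\rho(\xi))\,d\xi&&\text{when $\xi=\tfrac12+\beta(s)$.}
\end{aligned}
\end{equation}
\end{step}

\begin{step}
We define the two chirps and the tones.
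Let $\ell(t)=d(t)-\frac12$, which for $t\in I$ is the integer distance from $t$ to the nearer end of $I$.
For $t\in I$, put
\begin{align*}
a_0(t)&=w^*(\ell(t)/m)\,R(t/n)\,e\Big(n\int_0^{t/n}\alpha\Big),\\
c_0(t)&=r(t/n)\,e\Big(\frac t2+n\int_0^{t/n}\beta\Big),\\
h(t)&=w(\ell(t)/m)\,i^{\ell(t)}.
\end{align*}
Here $a_0$ vanishes unless $\ell(t)>m$, while $h$ vanishes unless $\ell(t)<2m$, and $c_0$ vanishes unless $|t|<n/4$.
For large $n$ the supports of $h$ and $c_0$ are disjoint, and
\begin{equation}\label{unit}
|a_0|^2+|c_0|^2+|h|^2=1\qquad\text{on $I$.}
\end{equation}

Proposition \ref{small} applies to $a_0$ with the functions $R$ and $\alpha$, and to $c_0$ with the functions $r$ and $\frac12+\beta$.
Corollary \ref{negligible} also applies to both, and \eqref{nowrap} holds at every shift with $\kappa=2\gamma$.
For $a_0$ we take $J=\{t:d(t)\geq m\}$ and use \eqref{frequency}, and for $c_0$ we take $J=[-n/4,n/4]$.
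\end{step}

\begin{step}
We prepare the correction at small shifts.
Let
\[
E(u)=C_{a_0}(u)+C_{c_0}(u)+C_h(u).
\]
This is real, because $a_0$ and $h$ are even and $c_0(-t)=(-1)^{n-1}c_0(t)$.
By \eqref{transport}, the main terms that \eqref{leading} gives for $a_0$ and $c_0$ sum to $n\int_0^1e(u\xi)\,d\xi=0$.
Since $C_h(u)\ll m$, we obtain $E(u)\ll m^2\log n$ for $u\leq4m$.
Therefore the real odd trigonometric polynomial
\begin{equation}\label{Q}
Q(\xi)=\sum_{v=1}^{4m}E(v)\,\frac{\sin(2\pi v\xi)}{\pi v}
\end{equation}
has $Q^{(j)}\ll m^{3+j}$ for all $j\geq0$, and
\begin{equation}\label{cancel}
2\pi i u\int_0^1Q(\xi)e(u\xi)\,d\xi=
\begin{cases}
-E(u)&\text{if $u\leq4m$,}\\
0&\text{if $u>4m$.}
\end{cases}
\end{equation}

Fix an even smooth real function $\chi$ on $\R/\Z$ that equals $1$ on $[0,\omega-\frac23\gamma]$ and $0$ on $[\omega-\frac13\gamma,\frac12]$.
The quotients $\chi/\rho$ and $(1-\chi)/(1-\rho)$, taken to be $0$ where their numerators vanish, are smooth.
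Put
\[
p_1(s)=\frac{\chi Q}{\rho}\big(\alpha(s)\big),\qquad
p_2(s)=\frac{(1-\chi)Q}{1-\rho}\big(\tfrac12+\beta(s)\big).
\]
These functions are odd and are supported in a fixed compact subset of $(-\frac12,\frac12)$.
The bounds on $Q$ show that they are perturbations.
\end{step}

\begin{step}
We account for the parity of $n$.
Put
\[
\theta(s)=\lambda\int_0^s\eta(\beta(x))\,dx,
\]
where $\lambda=0$ if $n$ is odd, and $\lambda$ is determined by $\theta(\frac14)=\frac14$ if $n$ is even.
In the even case, $0<\lambda\leq2$ because $\eta\circ\beta=1$ on $[0,\frac18]$, and $\theta(s)=\pm\frac14$ whenever $|\beta(s)|\geq\gamma/2$.
Now define
\[
a=a_0[p_1],\qquad c=c_0[p_2+\theta'],\qquad b=c+h,\qquad q=a+b\jj.
\]
By \eqref{unit}, the terms of $q$ are unit quaternions.
Since $p_1$, $p_2$, and $\theta$ are odd, the sequence $a$ is even, and
\begin{equation}\label{parity}
c(-t)=(-1)^{n-1}e\big(-2\theta(t/n)\big)\,c(t)\qquad(t\in I).
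\end{equation}
\end{step}

\subsection{Proof of Theorem \ref{sharp}}
\setcounter{step}{0}

Lemma \ref{split} gives
\begin{equation}\label{total}
C_q(u)=C_a(u)+C_c(u)+C_h(u)+X(u)+Z(u)\,\jj,
\end{equation}
where
\[
X(u)=\sum_{t}c(t+u)\conj{h(t)}+\sum_{t}h(t+u)\conj{c(t)}
\]
and, since $h$ is even,
\[
Z(u)=\sum_t\big(c(t+u)-c(-t-u)\big)a(t).
\]
In this proof the constants in $O(\gamma)$ and $O(\sqrt\gamma)$ are absolute.

\begin{step}
We show that $Z(u)=o(1)$ for all $u$.
If $n$ is odd, then $Z(u)=0$ by \eqref{parity}.
If $n$ is even, write $s=(t+u)/n$.
Then \eqref{parity} gives $Z(u)=\sum_tG(t)e(\Psi(t))$, with
\begin{align*}
G(t)&=w^*(\ell(t)/m)\,R(t/n)\,r(s)\,\big(1+e(-2\theta(s))\big),\\
\Psi'(t)&=\tfrac12+\alpha(t/n)+\beta(s)+\big(p_1(t/n)+p_2(s)+\theta'(s)\big)/n.
\end{align*}
The smooth function $G$ is supported in the interval on which $d(t)\geq m$ and $|\beta(s)|\leq\gamma/2$.
Since $|\alpha|<\frac12-\gamma$, we have $\gamma/3\leq\Psi'\leq1-\gamma/3$ on this interval for large $n$.
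Insert a dyadic partition of $(-n/2,n/2)$.
Lemma \ref{nonstationary}, with $k=2$, $\mu=1$, and $Y=3/\gamma$, bounds a piece of scale $L$ by $O(1/L)$.
So $Z(u)\ll(\log n)/m$.
\end{step}

\begin{step}
We show that $X(u)=O(\sqrt\gamma)+o(1)$ for all $u$.
Only the left tone contributes to the first sum in $X(u)$, which therefore equals
\[
\sum_{j=0}^{2m}w(j/m)(-i)^j\,c(t_0+j),\qquad\text{where }t_0=u-\frac{n-1}{2}.
\]
This vanishes unless $|t_0|\leq n/3$.
In that case
\[
c(t_0+j)=c(t_0)\,e\big(j(\tfrac12+\beta(t_0/n))\big)+O(m^4/n)\qquad(0\leq j\leq2m),
\]
so the sum is $c(t_0)\sum_jw(j/m)\zeta^j+o(1)$ with $\zeta=e(\frac14+\beta(t_0/n))$.
Since $|\beta|<\frac1{12}$, we have $|1-\zeta|\geq1$, and the partial sums of $\sum_j\zeta^j$ have modulus at most $2$.
The weights $w(j/m)$ decrease from $1$ to $0$, so $|\sum_jw(j/m)\zeta^j|\leq2$ by partial summation.
Finally, $|c(t_0)|\leq\sqrt{20\gamma}$.

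The second sum in $X(u)$ equals $\sum_jw(j/m)\,i^j\,\conj{c(-t_0-j)}$.
The same argument applies to it, with $\zeta=e(\frac34+\beta(-t_0/n))$.
\end{step}

\begin{step}
Suppose that $u\leq m^2$.
Apply \eqref{variation} to $a_0$ and $c_0$, and change variables by \eqref{transport}.
The perturbations $p_1$ and $p_2$ contribute the integrals of $\chi Q\,e(u\xi)$ and $(1-\chi)Q\,e(u\xi)$, and $\rho(\frac12+x)=0$ on the support of $\eta$.
Hence
\begin{multline*}
C_a(u)+C_c(u)+C_h(u)=E(u)+2\pi iu\int_0^1Q(\xi)e(u\xi)\,d\xi\\
+2\pi iu\,\lambda(-1)^u\int_\R\eta(x)e(ux)\,dx+o(1).
\end{multline*}
If $u\leq4m$, the first two terms on the right cancel by \eqref{cancel}.
If $4m<u\leq m^2$, the second term is zero and $C_h(u)=0$, so that $E(u)=o(1)$ by Corollary \ref{negligible}\eqref{before}.
The third term is $O(\gamma)$ by \eqref{eta}.
With Steps 1 and 2, this gives $|C_q(u)|\leq O(\sqrt\gamma)+o(1)$.
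\end{step}

\begin{step}
Suppose that $u>m^2$, and write $u=n-1-k$.
A nonzero term of $C_h(u)$ must now pair the left tone with the right one, so
\begin{equation}\label{tones}
C_h(u)=i^kS_k,\qquad\text{where }S_k=\sum_{j=0}^k(-1)^j\,w\Big(\frac jm\Big)w\Big(\frac{k-j}{m}\Big).
\end{equation}
Corollary \ref{negligible}\eqref{after} shows that $C_a(u)$ and $C_c(u)$ are $o(1)$.
If $k\geq2m+2$, then $S_k=o(1)$ by Lemma \ref{alternating}\eqref{far}, so again $|C_q(u)|\leq O(\sqrt\gamma)+o(1)$.
\end{step}

\begin{step}
It remains to treat $u=n-1-k$ with $0\leq k\leq2m+1$, where no error term can be tolerated.
If $t,t+u\in I$, then $\ell(t)+\ell(t+u)=k$.
One of these two integers is at most $m$, so $a(t+u)\conj{a(t)}=0$.
Thus $C_a(u)=0$.
Moreover $C_c(u)=X(u)=Z(u)=0$, since $u>3n/4$ and $c$ is supported in $|t|<n/4$.
So \eqref{total} and \eqref{tones} give $C_q(u)=i^kS_k$ exactly, and $|C_q(u)|\leq1$ by Lemma \ref{alternating}\eqref{near}.
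\end{step}

Now choose $\gamma$ so small that the terms $O(\sqrt\gamma)$ in Steps 3 and 4 are at most $\frac12\min(\epsilon,1)$.
For all sufficiently large $n$ we then have $|C_q(u)|\leq\min(\epsilon,1)$ for $0<u\leq n-2m-3$, and Step 5 covers the remaining shifts.
Since $2m+3\leq3n^{1/100}$ for large $n$, Theorem \ref{sharp} follows.\qed

\section{Proofs of Theorems \ref{zone} and \ref{pair}}\label{complex}
\setcounter{step}{0}

We prove the two theorems together, and may assume that $n$ is large.
For Theorem \ref{zone}, set $N=1$ and $\gamma=\min(\epsilon/6,1/100)$, and call $u$ {\it relevant} if $0<u\leq(1-\epsilon)n$.
For Theorem \ref{pair}, set $N=2$ and $\gamma=1/100$, and call $u$ {\it relevant} if $u$ is even and $0<u<n$.

In both cases it suffices to find a complex unimodular $f$ with $C_f(u)=O(1)$ at all relevant shifts.
Indeed, when $N=2$ we obtain $g$ by negating alternate terms of $f$, and then $C_f(u)+C_g(u)=(1+(-1)^u)C_f(u)$.

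\begin{step}
We define a chirp of constant amplitude.
Put $\omega=\frac1{2N}+\gamma$.
Choose an even smooth $\rho\colon\R\to[0,N]$ that is positive exactly on $(-\omega,\omega)$, satisfies \eqref{germ}, and has $\sum_{l\in\Z}\rho(\xi+l/N)=N$ for all $\xi$.
Then $\int\rho=1$, and $\int\rho(\xi)e(u\xi)\,d\xi=0$ for every positive multiple $u$ of $N$.
As before, the equation $\int_0^{\alpha(s)}\rho=s$ defines an $\omega$-sweep $\alpha$, and here $\alpha'\geq1/N$.
Set
\[
\nu(t)=\alpha(t/n)+\gamma\sgn(t)\,w\Big(\frac{d(t)}{2m}\Big),\qquad
f_0(t)=e\Big(\int_0^t\nu\Big)\qquad(|t|<n/2).
\]
The second term of $\nu$ is odd and nondecreasing, vanishes where $d\geq4m$, and varies only where $2m\leq d\leq4m$.
So $f_0$ is even, $\nu$ satisfies \eqref{frequency}, and Proposition \ref{small} applies to $f_0$ with $r=1$.

For relevant $u$ we have
\begin{equation}\label{upper}
\nu(t+u)-\nu(t)\leq1-2\gamma.
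\end{equation}
When $N=2$, this holds because the left side is at most $2\omega+2\gamma=\frac12+4\gamma$.
When $N=1$, the interval $[t/n,(t+u)/n]$ omits a subset of $(-\frac12,\frac12)$ of measure at least $\epsilon$.
Since $\alpha'\geq1$, the left side is then at most $2\omega-\epsilon+2\gamma=1+4\gamma-\epsilon$.
\end{step}

\begin{step}
We correct the small shifts.
Let $E(v)=C_{f_0}(v)$ if $N$ divides $v$, and $E(v)=0$ otherwise.
This is real, and \eqref{leading} gives $E(v)\ll m^2\log n$ for $v\leq4m$.
Define $Q$ by \eqref{Q}; it has period $1/N$ and satisfies \eqref{cancel}.
Fix a smooth real $\chi$ with compact support in $(-\omega,\omega)$ and $\sum_l\chi(\xi+l/N)=1$.
Then
\[
p(s)=N\,\frac{\chi Q}{\rho}\big(\alpha(s)\big)
\]
is a perturbation, and we let $f=f_0[p]$.
For $u\leq m^2$ divisible by $N$, \eqref{variation} gives
\begin{align*}
C_f(u)&=C_{f_0}(u)+2\pi iuN\int_\R\chi(\xi)Q(\xi)e(u\xi)\,d\xi+o(1)\\
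&=C_{f_0}(u)+2\pi iu\int_0^1Q(\xi)e(u\xi)\,d\xi+o(1).
\end{align*}
Thus $C_f(u)=o(1)$ at relevant $u\leq4m$, and $C_f(u)=C_{f_0}(u)+o(1)$ at relevant $u$ with $4m<u\leq m^2$.
\end{step}

\begin{step}
It remains to show that $C_F(u)=O(1)$ at relevant shifts in two cases: $F=f_0$ with $u>4m$, and $F=f$ with $u>m^2$.
Let $A(t)=1-w(d(t)/m)$ for $|t|<n/2$, and $A(t)=0$ otherwise.
Then
\[
C_F(u)=C_{AF}(u)+\sum_{t}\big(1-A(t)A(t+u)\big)F(t+u)\conj{F(t)}.
\]
In both cases $C_{AF}(u)=o(1)$, by \eqref{upper} and Corollary \ref{negligible}.

Because $u>4m$, a term of the last sum vanishes unless $t$ is within $2m$ of $-n/2$, or $t+u$ is within $2m$ of $n/2$.
In either event the second term of $\nu$ increases by at least $\gamma$ between $t$ and $t+u$.
The frequency of $F$ is increasing and bounded, and differs from $\nu$ by $o(1)$.
Together with \eqref{upper}, this shows that the sum runs over at most two intervals, on each of which the phase of $F(t+u)\conj{F(t)}$ has a derivative that lies in $[\gamma/2,1-\gamma]$ and has total variation $O(1)$.
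The weight $1-A(t)A(t+u)$ is bounded and also has total variation $O(1)$.
So the sum is $O(1)$ by Lemma \ref{kusmin}, and both theorems follow.\qed
\end{step}

\appendix
\section{Proofs of Auxiliary Results}

The first two lemmas are forms of standard estimates for exponential sums, for which see \cite{Graham-Kolesnik}.
We begin with the principle of nonstationary phase, in the uniform version needed in Sections \ref{estimates} and \ref{quaternion}.

\begin{lemma}\label{nonstationary}
Fix $k\geq2$ and $0<\kappa<1$, and let $L,Y\geq1$ and $0<\mu\leq1$.
Let $G$ be smooth on $\R$ and supported in a closed interval $J$ of length $O(L)$, with $G^{(j)}\ll L^{-j}$ for $0\leq j\leq k$.
Let $\Psi$ be smooth and real on $J$, with
\[
\mu/Y\leq\Psi'\leq1-\kappa\qquad\text{and}\qquad\Psi^{(j+1)}\ll\mu L^{-j}\quad(1\leq j\leq k).
\]
Then
\[
\sum_{t\in\Lambda}G(t)e(\Psi(t))\ll L\Big(\frac{Y^2}{\mu L}\Big)^k.
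\]
\end{lemma}
\begin{proof}
By Poisson summation, the modulus of the sum is at most $\sum_{l\in\Z}|T_l|$, where $T_l=\int G(t)e(\Psi(t)-lt)\,dt$.
Put $g_l=1/(\Psi'-l)$.
For $j\geq1$, the derivative $g_l^{(j)}$ is a linear combination of products
\[
g_l^{\,1+v}\,\Psi^{(j_1+1)}\cdots\Psi^{(j_v+1)}
\]
in which $j_1,\ldots,j_v\geq1$ have sum $j$.
We have $|g_0|\leq Y/\mu$, and $|g_l|\leq1/(\kappa|l|)$ for $l\neq0$.
So for $0\leq j\leq k$,
\[
g_0^{(j)}\ll\frac Y\mu\Big(\frac YL\Big)^j\qquad\text{and}\qquad g_l^{(j)}\ll\frac{1}{|l|L^{j}}\quad(l\neq0).
\]
Integrate by parts $k$ times; there are no boundary terms.
Each term of the resulting amplitude is a product of one factor $G$ and $k$ factors $g_l$, carrying $k$ derivatives among them.
Hence $T_0\ll L(Y/\mu)^k(Y/L)^k$, and $T_l\ll L(|l|L)^{-k}$ for $l\neq0$.
Summing over $l$ proves the lemma.
\end{proof}

Section \ref{complex} uses the following weighted form of the Kusmin-Landau inequality.

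\begin{lemma}\label{kusmin}
Fix $0<\kappa<1/2$.
Let $\psi_0,\ldots,\psi_l$ be real numbers whose differences $\psi_{j+1}-\psi_j$ lie in $[\kappa,1-\kappa]$ and have total variation $O(1)$.
Let $g_0,\ldots,g_l$ be $O(1)$ and have total variation $O(1)$.
Then $\sum_jg_je(\psi_j)=O(1)$.
\end{lemma}
\begin{proof}
For $j<l$, put $y_j=g_j/(1-e(\psi_{j+1}-\psi_j))$, so that $g_je(\psi_j)=y_j(e(\psi_j)-e(\psi_{j+1}))$.
The $y_j$ are $O(1)$ and have total variation $O(1)$, and the result follows by partial summation.
\end{proof}

The next lemma controls the correlation between the two tones in Section \ref{quaternion}.
It is the source of the exact bound $1$ in Theorem \ref{main}.

\begin{lemma}\label{alternating}
Let $S_k$ be as in \eqref{tones}.
\begin{enumerate}[(i)]
\item\label{near} If $0\leq k\leq2m+1$, then $|S_k|\leq1$.
\item\label{far} If $k\geq2m+2$, then $S_k\ll1/m$.
\end{enumerate}
\end{lemma}
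\begin{proof}
For odd $k$, the substitution $j\mapsto k-j$ shows that $S_k=0$.
So in \eqref{near} we may take $k$ even.
Put $v_j=1-w(j/m)$, so that $0=v_0\leq v_1\leq\cdots\leq1$.
One of $j$ and $k-j$ is at most $m$, so $v_jv_{k-j}=0$, and
\[
S_k=\sum_{j=0}^k(-1)^j(1-v_j-v_{k-j})=1-2\sum_{j=0}^k(-1)^jv_j.
\]
By monotonicity the last sum lies between $0$ and $v_k\leq1$, which proves \eqref{near}.

In \eqref{far}, the smooth function $g(x)=w(x/m)w((k-x)/m)$ vanishes unless $k-2m\leq x\leq2m$, so the sum may be extended over all $j\in\Z$.
Then
\[
4S_k=\sum_{j\in\Z}(-1)^j\big(2g(j)-g(j-1)-g(j+1)\big),
\]
which has $O(m)$ nonzero terms, each $O(m^{-2})$.
\end{proof}

Finally, we construct the cutoff used to handle even lengths.

\begin{lemma}\label{cutoff}
For $0<\gamma<1$ there is an even smooth $\eta\colon\R\to[0,1]$, equal to $1$ near $0$ and supported in $[-\gamma/2,\gamma/2]$, that satisfies \eqref{eta} with an absolute constant.
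\end{lemma}
\begin{proof}
Let $M=\lceil1/\gamma\rceil$ and $\lambda_l=2^{l+1}/\gamma$, and take
\[
\eta(x)=\frac1M\sum_{l=1}^Mw(\lambda_lx).
\]
Only \eqref{eta} needs proof.
With $W(y)=y\int w(x)e(xy)\,dx$, we have
\[
u\int\eta(x)e(ux)\,dx=\frac1M\sum_{l=1}^MW(u/\lambda_l).
\]
Since $w$ is smooth with compact support, $W(y)\ll\min(|y|,1/|y|)$.
The numbers $u/\lambda_l$ form a geometric progression with ratio $\frac12$, so the sum over $l$ is bounded by an absolute constant.
\end{proof}

\end{document}
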